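\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title{Failure of the Law of Large Numbers for the Number of Edges of Random
Graphs from Addable Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n$ be the number of edges of a uniform random graph on $n$ labelled
vertices from an addable proper minor-closed class. For planar graphs and for
many related classes, $X_n$ is asymptotically normal with linear variance. We
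show that in general even the law of large numbers fails. Every finitely
supported law with rational atoms and weights is, up to an affine map, the limit
law of $X_n/n$ for some addable minor-closed class of $K_7$-minor-free graphs.
We also show that, except for forests, the $p$-th absolute central moment of
$X_n$ always has order at least $n^{p/2}$ and at most $n^p$. Both orders are
attained.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite, simple and labelled, and all classes are
closed under isomorphism. A class $\cA$ is \emph{minor-closed} if it is closed
under deleting vertices and edges and under contracting edges. It is
\emph{proper} if it omits some graph. A \emph{block} is a $2$-connected graph or
a single edge, and the blocks of a graph are its maximal subgraphs of this kind.
A minor-closed class is \emph{addable} if all its excluded minors are
$2$-connected. Equivalently, it contains $K_2$, and it contains a graph whenever
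it contains all the blocks of that graph. Forests, series-parallel graphs,
planar graphs and $K_t$-minor-free graphs are examples.

Given an addable proper minor-closed class $\cA$, let $G_n$ be uniformly
distributed over the graphs of $\cA$ with vertex set $\{1,\dots,n\}$, and let
$X_n$ be the number of edges of $G_n$. The most basic question about $X_n$ is
whether there is a constant $\kappa=\kappa(\cA)$ such that
\begin{equation}\label{eq:LLN}
\frac{X_n}{n}\longrightarrow\kappa\quad\text{in probability.}
\end{equation}
The next one is whether
\begin{equation}\label{eq:CLT}
\frac{X_n-\E X_n}{\sqrt{\operatorname{Var}X_n}}\Longrightarrow\mathcal N(0,1),
\end{equation}
where $\Longrightarrow$ denotes convergence in law. Forests have to be left out
of \eqref{eq:CLT}, because for them $n-X_n$ is bounded in probability.

\subsection{An Overview of Earlier Results}

Much of the behavior of $G_n$ is common to all addable classes. McDiarmid, Steger
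and Welsh \cite{MSW05,MSW06} showed that such a class has a growth constant, and
that $G_n$ contains linearly many pendant copies of each connected member.
McDiarmid \cite{McD} proved a ratio limit theorem for the counting sequence, and
found the limit law of the part of $G_n$ outside its largest component. Heinig,
M\"uller, Noy and Taraz \cite{HMNT} proved a zero-one law in monadic second
order logic for the connected members. We refer to \cite{Noy} for a survey.

The number of edges, by contrast, has been studied through generating functions,
one family of classes at a time. Gim\'enez and Noy \cite{GN}, building on the
work of Bender, Gao and Wormald \cite{BGW}, proved \eqref{eq:LLN} and
\eqref{eq:CLT} for planar graphs, with a variance of order $n$. The same
conclusions hold for series-parallel and outerplanar graphs \cite{BGKN}, for
$K_{3,3}$-minor-free graphs \cite{GGNW}, for subcritical classes \cite{DFKKR},
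and for classes whose $3$-connected members satisfy suitable analytic hypotheses
\cite{GNR}. As far as we know, it has remained open whether \eqref{eq:LLN} and
\eqref{eq:CLT} hold for general addable classes.

We answer both questions in the negative. Section~\ref{sec:upper} records the
trivial upper bound on the central moments of $X_n$. Section~\ref{sec:lower}
gives a short proof of a Gaussian lower bound, valid for every addable class
other than forests. The main result, Theorem~\ref{thm:main}, is proved in
Section~\ref{sec:main}. It constructs classes in which $X_n/n$ has a prescribed
nondegenerate limit law, so that the trivial upper bound is attained.
Section~\ref{sec:disc} discusses what is left open.

The blocks of our classes are apex graphs. Georgakopoulos and Wagner \cite{GW}
used blocks built with apex vertices for a different purpose, namely to produce
subcritical classes containing all planar graphs. Our classes instead have a
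giant block, as planar graphs do \cite{PS,GNR}. The new point is that this block
can be of several types, which are equally numerous but have different edge
densities.

\section{Upper Bounds on Central Moments}\label{sec:upper}

By a theorem of Mader \cite{Mader}, for every proper minor-closed class there is
a constant $K$ such that each member with $n$ vertices has at most $Kn$ edges.
Hence
\begin{equation}\label{eq:upper}
0\le X_n\le Kn,\qquad \E|X_n-\E X_n|^p\le K^pn^p\quad(p>0).
\end{equation}
Corollary~\ref{cor:main} will show that the exponent cannot be lowered, even for
addable classes.

\section{Lower Bounds on Convex Moments}\label{sec:lower}

Let $H$ be a connected graph on $\{1,\dots,h\}$. A \emph{pendant appearance} of
$H$ in $G$ is a set $S$ of $h$ vertices with two properties. The increasing
bijection $\{1,\dots,h\}\to S$ is an isomorphism from $H$ to $G[S]$, and exactly
one edge leaves $S$, starting at its least vertex.

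\begin{theorem}[\cite{MSW06,McD}]\label{thm:pendant}
Let $\cA$ be an addable proper minor-closed class and let $H\in\cA$ be
connected. There is $\alpha>0$ such that, for $n$ large, $G_n$ has at least
$\alpha n$ pendant appearances of $H$ with probability at least
$1-e^{-\alpha n}$.
\end{theorem}

We use this to find a binomial variable inside $X_n$. The passage from a
binomial statistic to a Gaussian lower bound for convex moments is as in
\cite{GHL}, where it is carried out for alignment scores.

\begin{theorem}\label{thm:lower}
Let $\cA$ be an addable proper minor-closed class other than the class of
forests. There are $C,\sigma>0$ such that $\sup_m\Pp(X_n=m)\le C/\sqrt n$ and,
for every convex nondecreasing $\Phi:\mathbb R^+\to\mathbb R^+$,
\[
\liminf_{n\to\infty}\E\,\Phi\Big(\frac{|X_n-\E X_n|}{\sqrt n}\Big)
\ge\E\,\Phi(\sigma|\mathcal N|),
\]
where $\mathcal N$ is standard normal. In particular,
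$\liminf n^{-p/2}\,\E|X_n-\E X_n|^p>0$ for every $p\ge1$.
\end{theorem}

\begin{proof}
Call a set of three vertices $a<b<c$ a \emph{switch} if $ab$ and $ac$ are edges,
exactly one edge leaves the set and it starts at $a$, and the component
containing the set has at least seven vertices. To \emph{toggle} the switch is
to add or remove the edge $bc$. The class $\cA$ contains a cycle, hence a
triangle, so toggling preserves $\cA$.

A switch is one side of a bridge. Two such sides in a connected graph are
nested, are disjoint, or cover the graph. Distinct switches are therefore
disjoint, and it follows that toggling does not change the family of switches.
Thus $\cA$ splits into orbits under toggling. Given the orbit of $G_n$, the
edges $bc$ are present independently with probability $1/2$.

Apply Theorem~\ref{thm:pendant} to the union of the path $1,2,3,4,5$ and the
triangle on $5,6,7$. Distinct appearances give distinct switches. So there are
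at least $N:=\lceil\alpha n\rceil$ switches with probability at least
$1-e^{-\alpha n}$. On this event, condition on the orbit and on the states of
all but the first $N$ switches. Then $X_n-\E X_n=t+U-N/2$, where $t$ is a
constant and $U$ is binomial with parameters $N$ and $1/2$. This gives the first
claim.

The function $t\mapsto\E\,\Phi(|t+U-N/2|/\sqrt n)$ is convex and even, so it is
smallest at $t=0$. The central limit theorem and Fatou's lemma give the second
claim, with $\sigma=\sqrt\alpha/2$.
\end{proof}

\section{Classes With a Prescribed Limit Law}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $Z$ be a random variable that takes finitely many values, all rational, each
with rational probability. There are an addable minor-closed class $\cA$ with
$K_7\notin\cA$, and constants $a\in\mathbb R$ and $b>0$, such that
\[
\frac{X_n}{n}\Longrightarrow a+bZ .
\]
\end{theorem}

Since $X_n/n$ is bounded by \eqref{eq:upper}, its moments converge as well.
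Taking $Z=\pm1$ with equal probabilities gives the following.

\begin{corollary}\label{cor:main}
There are an addable proper minor-closed class and a constant $b>0$ such that
$\E|X_n-\E X_n|^p\sim(bn)^p$ for every $p>0$, and such that
$(X_n-\E X_n)/\sqrt{\operatorname{Var}X_n}$ converges in law to the uniform
distribution on $\{-1,1\}$. For this class, \eqref{eq:LLN} and \eqref{eq:CLT}
both fail.
\end{corollary}

The rest of this section proves Theorem~\ref{thm:main}. After an increasing
affine change, we may assume that $Z=m_I$, where $I$ is uniform on
$\{1,\dots,k\}$ and $m_1,\dots,m_k$ are nonnegative integers, not necessarily
distinct.

\subsection{The Graphs $H_i$ and the Class $\cA$}

Let $\ell\ge1$, and let $S\subseteq\{1,\dots,\ell-1\}$ contain no two
consecutive integers. Start with $K_5^-$, the complete graph on five vertices
with one edge $v_0v_\ell$ removed. Add a path $v_0,v_1,\dots,v_\ell$ whose inner
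vertices are new, and add the \emph{chords} $v_{j-1}v_{j+1}$ for $j\in S$. We
call the result the \emph{necklace} $N(\ell,S)$.

A necklace is a nonplanar block with $\ell+4$ vertices and $9+\ell+|S|$ edges.
If it has at least six vertices, then $\{v_0,v_\ell\}$ separates it. The added
part is a chain of \emph{links}, each link being an edge or a triangle.

\begin{lemma}\label{lem:necklace}
Every block that is a minor of a necklace is planar or is a necklace.
\end{lemma}

\begin{proof}
By induction, it suffices to examine the blocks that remain after one edge of a
necklace is deleted or contracted.

Suppose first that the edge lies in $K_5^-$. The same operation applied to $K_5$
gives a planar graph in which $v_0$ and $v_\ell$ are distinct and adjacent. The
chain can be drawn along the edge $v_0v_\ell$, so the result is planar.

Suppose next that the edge lies in a link. Deleting a link that is a single edge
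leaves only planar blocks. Every other operation, up to a pendant edge, either
replaces the link by one or two single-edge links or shrinks it to a vertex.
This leaves a necklace, unless the only link has been shrunk, in which case it
leaves $K_4$.
\end{proof}

Fix an integer $\ell>6(k+\max_i m_i)$. It will be taken large in
Lemma~\ref{lem:nu}. For $1\le i\le k$, put
\[
S_i:=\{3i\}\cup\{3(k+j):1\le j\le m_i\},\qquad H_i:=N(\ell,S_i).
\]
Each $H_i$ has $h:=\ell+4$ vertices, and its number of edges is
\begin{equation}\label{eq:qi}
q_i=10+\ell+m_i .
\end{equation}

\begin{lemma}\label{lem:H}
Each $H_i$ has exactly six automorphisms. If $i\ne j$, then $H_i$ is not
isomorphic to a subgraph of $H_j$.
\end{lemma}

\begin{proof}
An embedding of $H_i$ into $H_j$ is a bijection on vertices. It preserves the
vertex set of $K_5^-$, which consists of the vertices that lie in a $K_4$. It
therefore maps the path $v_0,\dots,v_\ell$ to a path between $v_0$ and $v_\ell$
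that visits every vertex of the chain. Such a path uses no chord. So the
embedding acts on the chain either by $v_s\mapsto v_s$ or by
$v_s\mapsto v_{\ell-s}$.

Chords must go to chords. The second case is thus impossible, since $S_i$ and
$S_j$ are nonempty subsets of $[1,\ell/2)$. The first case forces
$S_i\subseteq S_j$, and so $i=j$. The other three vertices of $K_5^-$ can be
permuted freely.
\end{proof}

Let $\cB_0$ consist of all planar blocks, together with those necklaces on at
most $h$ vertices that contain none of $H_1,\dots,H_k$ as a subgraph. For
$1\le i\le k$, let $\cB_i$ consist of $\cB_0$ and the copies of $H_i$. For
$0\le i\le k$, let $\cG_i$ be the class of graphs whose blocks all lie in
$\cB_i$.

Every block of a minor of a graph $G$ is a minor of a block of $G$. Also, a
minor with as many vertices as the original graph is a subgraph of it.
Lemmas~\ref{lem:necklace} and~\ref{lem:H} therefore show that each $\cG_i$ is
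minor-closed, and that $H_i\notin\cG_j$ for $j\ne i$.

Let $\cD$ be the class of graphs that can be turned into a member of
$\cG_1\cup\dots\cup\cG_k$ by deleting at most one vertex. This class is again
minor-closed. Finally, define
\[
\cA:=\{G:\text{ every block of $G$ belongs to }\cD\}.
\]
Then $\cA$ is minor-closed and addable. It omits $K_7$, because $K_6$ belongs to
no $\cG_i$.

\subsection{Generating Functions}

Generating functions are exponential in $x$, which counts vertices, and ordinary
in $y$, which counts edges. A prime denotes the derivative in the first
variable, and we omit $y$ when $y=1$. Let $B(x,y)$ be the generating function of
planar blocks. We need the following facts about it.

\begin{theorem}[\cite{BGW,GN}; see also {\cite[Chapter 9]{Drmota}}]
\label{thm:planar}
Let $R(y)$ be the radius of convergence of $B(\cdot,y)$, and let $R:=R(1)$.
\begin{itemize}
\item[(i)] For real $y$ near $1$, the functions $R(y)$ and $B'(R(y),y)$ are
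finite and analytic.
\item[(ii)] Near $R$ there is a convergent expansion
$B(x)=\beta_0+\beta_2t^2+\beta_4t^4+\beta_5t^5+\cdots$ in powers of
$t=\sqrt{1-x/R}$, with $\beta_5\ne0$.
\item[(iii)] $R\approx0.0382$ and $RB''(R)=2\beta_4/R\approx0.0402$.
\end{itemize}
\end{theorem}

From (iii) we use only that $R<1/25$ and $RB''(R)<1/10$.

Let $B_i$ be the generating function of $\cB_i$. It differs from $B$ by a
polynomial, and Lemma~\ref{lem:H} gives
\begin{equation}\label{eq:Bi}
B_i(x,y)=B_0(x,y)+\tfrac16\,x^hy^{q_i},\qquad1\le i\le k.
\end{equation}
In particular, $B_1,\dots,B_k$ coincide at $y=1$.

Let $B_*(x)$ count the planar blocks and all necklaces. It does not depend on
$\ell$, and it dominates every $B_i(x)$ coefficientwise. Up to isomorphism there
are at most $2^{n-5}$ necklaces on $n$ vertices. Hence
\begin{equation}\label{eq:small}
RB_i''(R)\le RB_*''(R)\le\frac1{10}
+\sum_{n\ge5}\frac{n(n-1)2^{n-5}}{25^{n-1}}<\frac19 .
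\end{equation}

A \emph{marked graph} is a connected graph $G$ with a set of marked vertices.
Its \emph{cone} is obtained by adding one vertex, the \emph{apex}, adjacent to
exactly the marked vertices. For marked graphs, $x$ counts the vertices of $G$
and $y$ counts the edges of the cone.

Call a marked graph \emph{admissible} if its cone is a block. A single vertex is
admissible exactly when it is marked. A larger $G$ is admissible exactly when,
for every vertex $v$, every component of $G-v$ contains a mark. Call a rooted
marked graph \emph{anchored} if, for every vertex $v$, every component of $G-v$
that does not contain the root contains a mark. Let $A_i(x,y)$ and $W_i(x,y)$
count, respectively, the admissible and the anchored marked graphs with
$G\in\cG_i$.

\begin{lemma}\label{lem:equations}
For $0\le i\le k$,
\begin{align}
W_i&=x(1+y)\exp\big(B_i'(W_i,y)-B_i'(x,y)\big),\label{eq:W}\\
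xA_i'&=(W_i-x)\big(1-xB_i''(x,y)\big).\label{eq:A}
\end{align}
\end{lemma}

\begin{proof}
The only anchored graph without marks is a single unmarked vertex, which we call
\emph{trivial}. An anchored graph consists of its root, marked or not, and a set
of \emph{branches}. A branch is a block at the root whose other vertices are
replaced by anchored graphs, not all of them trivial. This gives \eqref{eq:W}.

The left side of \eqref{eq:A} counts rooted admissible graphs, and these are
anchored and nontrivial. A nontrivial anchored graph fails to be admissible
exactly when, for some vertex $v$ other than the root, the component of $G-v$
containing the root has no mark. This happens exactly when the root is unmarked,
it has one branch, and only one of the anchored graphs substituted in that
branch is nontrivial. Such graphs are counted by $xB_i''(x,y)(W_i-x)$.
\end{proof}

Put $\psi_i(w,y):=\log w-B_i'(w,y)$, so that \eqref{eq:W} reads
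\begin{equation}\label{eq:psi}
\psi_i(W_i,y)=\psi_i(x,y)+\log(1+y).
\end{equation}
For $0<x<R(y)$ we have the implication
\begin{equation}\label{eq:criterion}
\psi_i(x,y)+\log(1+y)\le\psi_i(R(y),y)
\quad\Rightarrow\quad W_i(x,y)\le R(y).
\end{equation}
Indeed, the generating functions of anchored graphs of height at most
$0,1,2,\dots$ in the branch decomposition are obtained by iterating the right
side of \eqref{eq:W}, starting from $x(1+y)$. That map is increasing, and under
the hypothesis it sends $[x,R(y)]$ into itself.

By \eqref{eq:small},
\begin{equation}\label{eq:slope}
\tfrac89\le w\psi_i'(w)=1-wB_i''(w)<1,\qquad0<w\le R.
\end{equation}
Hence there is a unique $r_i\in(0,R/2)$ with $\psi_i(r_i)+\log2=\psi_i(R)$. By
\eqref{eq:psi} and \eqref{eq:criterion}, $W_i(r_i)=R$. By \eqref{eq:Bi}, the
numbers $r_1,\dots,r_k$ have a common value $r$, and
\begin{equation}\label{eq:gap}
\psi_0(R)-\psi_0(r)-\log2=\tfrac h6\big(R^{h-1}-r^{h-1}\big)>0 .
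\end{equation}
In particular, $r_0>r$.

\begin{lemma}\label{lem:asymp}
There is $c>0$ such that $[x^n]\,xA_i'(x)\sim c\,n^{-5/2}r^{-n}$ for
$1\le i\le k$.
\end{lemma}

\begin{proof}
These $k$ series are equal, so take $i=1$.

Let $|x_0|=r$ with $x_0\ne r$. The coefficients of $x$ and $x^2$ in $W_1$ are
positive, so $|W_1(x_0)|<R$. The function $w-2x\exp(B_1'(w)-B_1'(x))$ is
therefore analytic near $(x_0,W_1(x_0))$. Its $w$-derivative at that point is
$1-wB_1''(w)$, which is nonzero by \eqref{eq:small}. Thus $W_1$ continues
analytically across $x_0$.

Near $r$, write $W_1(x)=R(1-t^2)$ and $x=r(1-u^2)$. By
Theorem~\ref{thm:planar}(ii) and \eqref{eq:slope},
\[
\psi_1(R)-\psi_1(W_1(x))=a_2t^2+a_3t^3+\cdots,\qquad a_2>0,\quad a_3\ne0 .
\]
By \eqref{eq:psi}, this equals $\psi_1(r)-\psi_1(x)$, which is an even power
series in $u$ with a positive coefficient of $u^2$. Taking square roots and
inverting gives a convergent series $t=c_1u+c_2u^2+\cdots$, with $c_1>0$ and
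$c_2=-a_3c_1^2/(2a_2)\ne0$. Consequently,
\[
W_1(x)=R-Rc_1^2\,(1-x/r)-2Rc_1c_2\,(1-x/r)^{3/2}+\cdots .
\]
The factor $1-xB_1''(x)$ in \eqref{eq:A} is analytic for $|x|<R$ and is nonzero
at $r$. The transfer theorem \cite[Chapter VI]{FS} now gives the stated
asymptotics with $c\ne0$. Since the coefficients are nonnegative, $c>0$.
\end{proof}

\subsection{The Large Blocks of $\cA$}

Let $D(x)$ be the generating function of the blocks that belong to $\cA$.

\begin{proposition}\label{prop:blocks}
We have $[x^n]D'(x)\sim kc\,n^{-5/2}r^{-n}$. Moreover, there are
$\lambda\in\mathbb R$ and $\tau>0$ such that the number $Y_n$ of edges of a
uniform block of $\cA$ on $n+1$ vertices satisfies
\[
Y_n/n\Longrightarrow\lambda+\tau q_I .
\]
\end{proposition}

\begin{proof}
Consider the triples consisting of a type $i\in\{1,\dots,k\}$, a label in
$\{1,\dots,n+1\}$ for the apex, and an admissible marked graph $G\in\cG_i$ on
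the remaining labels. Taking the cone maps these triples onto the blocks of
$\cA$ on $n+1$ vertices. Each type accounts for exactly $(n+1)!\,[x^n]A_1(x)$
triples. In the estimates below we give $G$ a uniform random root, which makes
it an anchored graph.

\medskip\noindent\emph{Step 1: almost every triple is determined by its cone.}
The probability that $G$ has no block isomorphic to $H_i$ is at most
\[
\frac{[x^n]W_0(x)}{[x^n]\,xA_1'(x)}=O\big(n^{5/2}(r/r_0)^n\big)=o(1).
\]

Call a branch, at any vertex of $G$, \emph{special} if its block is an
octahedron and each of the five anchored graphs substituted in it is a single
marked vertex. Special branches have generating function $\theta x^5$ for some
$\theta>0$. Give each special branch the weight $1/2$. The weighted generating
function $\widetilde W$ of anchored graphs then satisfies
\[
\widetilde W=2x\exp\big(B_1'(\widetilde W)-B_1'(x)-\theta x^5/2\big).
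\]
At $x=r$ and $\widetilde W=R$, the right side is strictly less than $R$. Also,
$2r<R$. The iteration used for \eqref{eq:criterion} thus gives
$\widetilde W(\widetilde r)\le R$ for some $\widetilde r>r$. So the probability
that $G$ has at most one special branch is
$O(n^{5/2}(r/\widetilde r)^n)=o(1)$.

The five substituted vertices of a special branch, together with the apex,
induce a $4$-connected graph with $6$ vertices and $13$ edges. This graph is
neither planar nor a necklace, so it belongs to no $\cG_j$. Two special branches
give two such subgraphs that share only the apex. In that case the apex is the
only vertex whose deletion leaves a member of $\cG_1\cup\dots\cup\cG_k$. If $G$
also has a block isomorphic to $H_i$, the cone determines the type as well.

Therefore all but a fraction $o(1)$ of the triples are the unique preimage of
their cone. With Lemma~\ref{lem:asymp}, this proves the first claim. It also
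shows that a uniform block is within $o(1)$, in total variation, of the cone of
a uniform triple. The type of a uniform triple is uniform on $\{1,\dots,k\}$.

\medskip\noindent\emph{Step 2: the edge density of each type.}
Fix $i\ge1$, and let $Y$ be the number of edges of the cone of a uniform triple
of type $i$. By Theorem~\ref{thm:planar}(i), \eqref{eq:slope} and the implicit
function theorem, the equation
\begin{equation}\label{eq:ry}
\psi_i(r_i(y),y)+\log(1+y)=\psi_i(R(y),y)
\end{equation}
defines an analytic function $r_i(y)$ near $y=1$, with $r_i(1)=r$. By
\eqref{eq:criterion} and Lemma~\ref{lem:asymp}, for each real $y$ near $1$,
\[
\E\,y^{Y}\le\frac{[x^n]W_i(x,y)}{[x^n]\,xA_i'(x)}
=O\Big(n^{5/2}\big(r/r_i(y)\big)^n\Big).
\]
Put $\lambda_i:=-r_i'(1)/r$, so that $\log(r/r_i(e^s))=\lambda_is+O(s^2)$.
Markov's inequality, applied with small $s$ of either sign, shows that
$Y/n\to\lambda_i$ in probability.

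Now differentiate \eqref{eq:ry} at $y=1$. By \eqref{eq:Bi}, apart from $r_i'(1)$
the only terms that depend on $i$ come from differentiating $y^{q_i}$. We obtain
\[
\lambda_i\,r\psi_1'(r)=C_0+\tfrac h6\big(R^{h-1}-r^{h-1}\big)\,q_i,
\]
with $C_0$ independent of $i$. Hence $\lambda_i=\lambda+\tau q_i$, where
\[
\tau=\frac{h\,(R^{h-1}-r^{h-1})}{6\,(1-rB_1''(r))}>0 .\qedhere
\]
\end{proof}

\subsection{The Giant Block}

Different blocks of $G_n$ may have different types. To rule out averaging over
the types, we show that one block contains a positive fraction of the vertices.
This depends on the size of
\[
\nu:=rD''(r).
\]

\begin{lemma}\label{lem:nu}
If $\ell$ is large enough, then $\nu<1$. If $k\le10$, this holds for every
permitted $\ell$.
\end{lemma}

\begin{proof}
The series $D$ is dominated coefficientwise by $x(A_0+k(A_1-A_0))$. Rooted
admissible graphs are anchored. So $xA_0'$ is dominated by $W_0$, and
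$x(A_1'-A_0')$ is dominated by $W_1-W_0$. Using $n(n+1)\le2n^2$, we get
\begin{equation}\label{eq:nubound}
\nu\le2rW_0'(r)+2k\big(rW_1'(r)-rW_0'(r)\big).
\end{equation}
Differentiating \eqref{eq:psi} and using \eqref{eq:slope} gives, for $i=0,1$,
\begin{equation}\label{eq:Wprime}
rW_i'(r)=W_i(r)\,\frac{1-rB_i''(r)}{1-W_i(r)B_i''(W_i(r))}
\le\frac{9R}8<0.045 .
\end{equation}
The right side of \eqref{eq:nubound} is at most $2k\,rW_1'(r)$, so this settles
the case $k\le10$.

For general $k$, it is enough to show that $rW_1'(r)-rW_0'(r)\to0$ as
$\ell\to\infty$. Put $\varepsilon:=h^2R^{h-1}$, which tends to $0$, and put
$w:=W_0(r)$. By \eqref{eq:psi} and \eqref{eq:gap},
$\psi_0(R)-\psi_0(w)\le\varepsilon$. Hence $w\to R=W_1(r)$, by \eqref{eq:slope}.
Furthermore, $0\le rB_1''(r)-rB_0''(r)\le\varepsilon$ and
\[
0\le RB_1''(R)-wB_0''(w)\le\varepsilon+RB_*''(R)-wB_*''(w).
\]
The last expression tends to $0$, because $B_*''$ is continuous on $[0,R]$ and
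does not depend on $\ell$. The denominators in \eqref{eq:Wprime} are at least
$8/9$, and the claim follows.
\end{proof}

From now on, $\ell$ is fixed so that $\nu<1$. We use two known facts about heavy
tails. The first is a special case of a theorem of Chover, Ney and Wainger
\cite{CNW}. The second is the condensation theorem, for which see \cite{JS} and
\cite[Theorem 19.34]{Janson}.

\begin{theorem}\label{thm:heavy}
\begin{itemize}
\item[(i)] Let $f(x)=\sum_{n\ge1}f_nx^n$, where $f_n\ge0$ and
$f_n\sim c'n^{-5/2}r^{-n}$ with $c'>0$. Then $[x^n]e^{f(x)}\sim e^{f(r)}f_n$.
\item[(ii)] Let $\xi_1,\xi_2,\dots$ be i.i.d.\ nonnegative integer random
variables with $\E\xi_1<1$ and $\Pp(\xi_1=d)\sim c'd^{-5/2}$, where $c'>0$.
Condition $(\xi_1,\dots,\xi_n)$ to have sum $n-1$, and delete a largest term.
The law of the remaining terms is within $o(1)$, in total variation, of that of
$n-1$ independent copies of $\xi_1$.
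\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of vertices outside the largest component of $G_n$ is bounded in
probability \cite{McD}. Given its vertex set, a component with more than $n/2$
vertices is a uniform connected member of $\cA$. It is therefore enough to prove
the theorem for a uniform connected graph of $\cA$ on $n$ vertices, with a
uniform root.

We use the standard encoding of such a graph by a decorated tree (see, e.g.,
\cite{Stufler}). In each block, declare the vertex closest to the root to be the
parent of all the others. This produces a rooted tree on $\{1,\dots,n\}$. The
\emph{decoration} of a vertex $v$ is a partition of its children, together with,
for each part, a block of $\cA$ on the union of that part and $v$. This encoding
is a bijection.

A vertex with $d$ children has $d!\,\phi_d$ possible decorations, where
$\phi_d:=[x^d]e^{D'(x)}$. There are $(n-1)!/\prod_vd_v!$ rooted trees with given
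outdegrees $d_1,\dots,d_n$ of sum $n-1$. So the outdegrees are distributed as
$n$ independent copies of $\xi$, conditioned to have sum $n-1$, where
\[
\Pp(\xi=d)=\phi_d\,r^de^{-D'(r)} .
\]
Given the tree, the decorations are independent and uniform.

We have $\E\xi=\nu<1$. By Proposition~\ref{prop:blocks} and
Theorem~\ref{thm:heavy}(i), $\Pp(\xi=d)\sim kc\,d^{-5/2}$. Thus
Theorem~\ref{thm:heavy}(ii) applies. Let $\zeta$ be the number of edges in a
uniform decoration of a vertex with $\xi$ children. Mader's bound gives
$\zeta\le2K\xi$, so $\E\zeta<\infty$. Let $v^*$ be a vertex of largest
outdegree. By the law of large numbers, the other decorations contain
$n\E\zeta+o(n)$ edges in total, and $v^*$ has $(1-\nu)n+o(n)$ children, both in
probability.

It remains to examine the decoration of $v^*$. Write $f_d:=[x^d]D'(x)$ and fix
$j\ge0$. For $d>2j$, a uniform decoration on $d$ children has a part of size
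$d-j$ with probability
\[
\frac{f_{d-j}\,\phi_j}{\phi_d}\longrightarrow\phi_j\,r^je^{-D'(r)}
\qquad(d\to\infty),
\]
by Theorem~\ref{thm:heavy}(i). These limits sum to $1$ over $j$. So the number
of children of $v^*$ outside the largest part is bounded in probability. Given
its vertex set, the block on the largest part is uniform.

Proposition~\ref{prop:blocks} applies to this block, and yields
\[
\frac{X_n}{n}\Longrightarrow\E\zeta+(1-\nu)(\lambda+\tau q_I).
\]
By \eqref{eq:qi}, the limit has the form $a+bm_I=a+bZ$, with
$b=(1-\nu)\tau>0$.
\end{proof}

\section{Beyond $2$-Connected Excluded Minors: Discussion}\label{sec:disc}

Theorem~\ref{thm:lower} and \eqref{eq:upper} place the order of
$\operatorname{Var}X_n$ between $n$ and $n^2$ for every addable proper
minor-closed class other than forests. Planar graphs attain the first order, and
the class of Corollary~\ref{cor:main} attains the second. We do not know whether
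intermediate orders occur, or whether $X_n/n$ always has a limit law with finite
support.

The construction rests on the equality of the series \eqref{eq:Bi} at $y=1$.
Gluing graphs at single vertices changes the weight of a vertex but not that of
an edge, so it preserves this equality. A class whose excluded minors are all
$3$-connected is also closed under gluing along edges. This changes the
effective value of $y$, and the balance between the $H_i$ is lost. Our examples
therefore do not decide whether \eqref{eq:LLN} holds for all such classes.

\end{document}
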